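\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\simn}{\underset{n\rightarrow \infty}\sim}

\begin{document}

\title{A Short Proof of the Asymptotics of Increasing Trees with Label Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodini, Genitrini, Gittenberger and Wagner showed that the number of weakly increasing binary
trees of size $n$ is asymptotically $\eta\, n^{-\ln 2}(\ln 2)^{-n}(n-1)!$. We give an elementary
proof of about one page. It rests on a single contraction inequality for the ratios of consecutive
terms, and it carries over to trees of any arity.

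A separate computation with explicit error bounds shows that $0.64780<\eta<0.64782$. This corrects
the value $0.647852\dots$ stated with the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

An increasing binary tree grows from a single leaf: at step $i$, one leaf is turned into a node
with label $i$ and two new leaves. If any non-empty set of leaves may be expanded in one step,
then labels can be repeated in different branches. The resulting \emph{weakly increasing binary
trees} were introduced and counted asymptotically by Bodini, Genitrini, Gittenberger and
Wagner~\cite{BGGW}. Other families of trees with repeated labels have since been enumerated
in~\cite{BGNS,BGMN}. The underlying recurrence had appeared earlier in work of Aspenberg and
P\'erez~\cite{AP} on the super-exponential growth of binomial recursions.

The proof in~\cite{BGGW} rescales the counting sequence and establishes an \emph{a priori} decay
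estimate by induction. It then derives an inhomogeneous differential equation for the generating
function, expands the solution at its singularity, and ends with a Tauberian theorem. Two general
methods are also available for recurrences of this type. Prellberg~\cite{Pr} uses analytic
iteration theory. Babai and Lengyel~\cite{BL} prove a convergence criterion for sequences in which
each term is nearly a convex combination of the earlier ones. Applying their criterion to the
rescaled sequence is the shortest route we know from the literature, but it leaves the convergence
argument to a general theorem with its own proof and three hypotheses to verify.

\medskip
In this paper we study the probability $p_n$ that the largest label of a uniformly random tree of
size $n$ occurs only once. The product of these probabilities determines the number of trees, and
their recurrence is a contraction. The trivial bound $p_n\le1$ is the only \emph{a priori}
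information required. One inequality then yields both the existence and the positivity of the
asymptotic constant, with no generating function and no convergence criterion.

Two ingredients come from earlier work. The expansion~\eqref{gamma_exp} is taken from~\cite{BGGW}
and is reproved here in a few lines. The idea of solving the recurrence up to a summable error is
that of~\cite{BL}.

\subsubsection*{Outline of the paper}

Section~\ref{basics} contains the definitions and the main result. The asymptotic formula is
proved in Section~\ref{binary}. Section~\ref{constant} serves only to certify the decimals of the
constant, and nothing else depends on it. In Section~\ref{k_ary} we adapt the proof to $k$-ary
trees.

\section{Basic concepts and statement of the main result}\label{basics}

\begin{definition}[\cite{BGGW}]
Consider a rooted tree in which each node has at most one left and at most one right child. It is
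a \emph{weakly increasing binary tree} if its nodes are labeled so that the labels increase
strictly along every path from the root, and the set of labels is $\{1,\dots,m\}$ for some $m$.
The tree is \emph{completed} by putting an unlabeled leaf in the place of every missing child. Its
\emph{size} is the number of these leaves.
\end{definition}

Let $B_n$ be the number of such trees of size $n$. We count the empty tree, whose completion is a
single leaf, so that $B_1=1$. Suppose that the largest label of a tree of size $n\ge2$ occurs
$\ell$ times. Each node with this label carries two leaves. Turning these nodes into marked leaves
gives a tree of size $n-\ell$ with $\ell$ marked leaves, and this operation is a bijection. Hence
\begin{equation}\label{rec}
B_n=\sum_{1\le\ell\le n/2}\binom{n-\ell}{\ell}B_{n-\ell}\qquad(n\ge2),
\end{equation}
and the sequence begins with $1,1,2,7,34,214,1652,\dots$ (entry \texttt{A171792} of~\cite{OEIS}).

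\begin{theorem}\label{main}
There is a constant $\eta>0$ such that
\begin{equation}\label{asym}
B_n\simn\eta\;n^{-\ln2}\left(\frac1{\ln2}\right)^n(n-1)!.
\end{equation}
It satisfies
\begin{equation}\label{digits}
0.64780<\eta<0.64782.
\end{equation}
\end{theorem}

\begin{rem}
Formula~\eqref{asym} is the main theorem of~\cite{BGGW}. The arXiv version of that paper adds the
value $\eta\approx0.647852\dots$, without an error analysis. By~\eqref{digits}, the first four
decimals of that value are correct and the fifth is not.
\end{rem}

Throughout the paper we write $\lambda=\ln2$.

\section{Enumeration of weakly increasing binary trees}\label{binary}

\subsection{The ratios of the counting sequence}

For $n\ge2$ let $p_n=(n-1)B_{n-1}/B_n$. The numerator is the term $\ell=1$ of~\eqref{rec}, so
$p_n$ is the probability described in the introduction. We have
\begin{equation}\label{product}
0<p_n\le1\qquad\text{and}\qquad B_n=\frac{(n-1)!}{p_2p_3\cdots p_n}.
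\end{equation}
Dividing~\eqref{rec} by $(n-1)B_{n-1}$ gives
\begin{equation}\label{prec}
\frac1{p_n}=\sum_{1\le\ell\le n/2}\frac{\gamma_{n,\ell}}{\ell!}\prod_{j=1}^{\ell-1}p_{n-j},
\qquad\text{where}\quad
\gamma_{n,\ell}=\prod_{j=1}^{\ell-1}\left(1-\frac{\ell}{n-j}\right)\in[0,1].
\end{equation}

\subsection{Analysis of the ratios -- heuristics}

If we replace all the ratios in~\eqref{prec} by one number $u$, and $\gamma_{n,\ell}$ by
$1-\ell(\ell-1)/n$, the equation becomes $(1-u^2/n)e^u=2$. This suggests comparing $p_n$ with
\[
u_n=\lambda+\frac{\lambda^2}{n}.
\]
Note that $\lambda<u_n\le u_2<0.94$ for $n\ge2$.

\subsection{Analysis of the ratios -- asymptotics}

We first check that $u_n$ nearly solves the equation.

\begin{lemma}\label{approx}
We have
$\displaystyle\frac1{u_n}=\sum_{1\le\ell\le n/2}\frac{\gamma_{n,\ell}}{\ell!}\,u_n^{\ell-1}+O(n^{-2})$.
\end{lemma}

\begin{proof}
Put $\gamma_{n,\ell}=0$ for $\ell>n/2$. Then, uniformly for $n\ge2$ and $\ell\ge1$,
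\begin{equation}\label{gamma_exp}
\gamma_{n,\ell}=1-\frac{\ell(\ell-1)}n+O\left(\frac{\ell^4}{n^2}\right).
\end{equation}
For $\ell>n/2$ the error term absorbs the other two terms. For $\ell\le n/2$ we use
\[
1-S\le\gamma_{n,\ell}\le e^{-S}\le1-S+\frac{S^2}2,\qquad\text{where}\quad
S=\sum_{j=1}^{\ell-1}\frac{\ell}{n-j}=\frac{\ell(\ell-1)}n+O\left(\frac{\ell^3}{n^2}\right).
\]
Since $e^{u_n}=2(1+\lambda^2/n)+O(n^{-2})$, summing~\eqref{gamma_exp} against $u_n^\ell/\ell!$
gives
\[
\sum_{\ell\ge1}\frac{\gamma_{n,\ell}}{\ell!}\,u_n^\ell
=\left(1-\frac{u_n^2}n\right)e^{u_n}-1+O(n^{-2})=1+O(n^{-2}).
\]
It remains to divide by $u_n$.
\end{proof}

The next lemma is the contraction argument.

\begin{lemma}\label{contraction}
The errors $e_n=|p_n-u_n|$ satisfy $\sum_{n\ge2}e_n<\infty$.
\end{lemma}

\begin{proof}
Two products of numbers in $[0,1]$ differ by at most the sum of the distances between
corresponding factors. Moreover, $0\le u_{n-j}-u_n\le j/n^2$ for $j\le n/2$. Thus, for
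$\ell\le n/2$,
\[
\Bigg|\prod_{j=1}^{\ell-1}p_{n-j}-u_n^{\ell-1}\Bigg|
\le\sum_{j=1}^{\ell-1}|p_{n-j}-u_n|
\le\sum_{j=1}^{\ell-1}e_{n-j}+\frac{\ell^2}{n^2}.
\]
We subtract the identity of Lemma~\ref{approx} from~\eqref{prec}. As $\gamma_{n,\ell}\le1$ and
$p_nu_n\le u_2$, there is a constant $C$ such that, for all $n\ge2$,
\[
e_n=p_nu_n\left|\frac1{p_n}-\frac1{u_n}\right|
\le u_2\sum_{1\le\ell\le n/2}\frac1{\ell!}\sum_{j=1}^{\ell-1}e_{n-j}+\frac C{n^2}.
\]
Now sum over $2\le n\le N$ and put $E_N=e_2+\dots+e_N$. Each pair $(\ell,j)$ contributes at most
$u_2E_N/\ell!$, so
\[
E_N\le u_2E_N\sum_{\ell\ge1}\frac{\ell-1}{\ell!}+C=u_2E_N+C.
\]
Since $u_2<1$, we obtain $E_N\le C/(1-u_2)$ for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, formula~\eqref{asym}]
The numbers $p_m/u_m$ are positive and $|p_m/u_m-1|\le e_m/\lambda$. By Lemma~\ref{contraction},
their product converges to a positive limit. Furthermore,
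\[
u_2u_3\cdots u_n=\lambda^{n-1}\,\frac{\Gamma(n+1+\lambda)}{\Gamma(2+\lambda)\,n!}
\simn\frac{\lambda^{n-1}n^\lambda}{\Gamma(2+\lambda)}.
\]
Inserting this into~\eqref{product} yields~\eqref{asym}, with
\[
\eta=\lambda\,\Gamma(2+\lambda)\prod_{m\ge2}\frac{u_m}{p_m}>0.\qedhere
\]
\end{proof}

\section{The numerical value of the constant}\label{constant}

The product above converges slowly. To prove~\eqref{digits} from a few values of $B_n$, we compare
$B_n$ with a more accurate approximate solution of~\eqref{rec}. For $n\ge1$ let
\[
G_n=\frac{\Gamma(n-\lambda)}{\lambda^n}=\int_0^\infty x^{n-1}(\lambda x)^{-\lambda}2^{-x}\dd x,
\qquad
f_n=\int_0^\infty x^{n-1}\phi(x)\dd x,
\]
where
\[
\phi(x)=(\lambda x)^{-\lambda}\,2^{-x-h(1/x)},\qquad
h(z)=\frac z2-\frac{z^2}3+\frac{13z^3}{36}.
\]
The polynomial $h$ is increasing, so $0<f_n\le G_n$. Also, $G_{n-1}/G_n=\lambda/(n-1-\lambda)$,
and $B_n/G_n\to\eta$ by~\eqref{asym}.

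The expression $x+\ln x+h(1/x)$ is the beginning of the classical expansion of the Abel function
of $x\mapsto x^2/(1+x)$; see~\cite{Fi} for such expansions. The use of iteration theory for
recurrences of this kind follows Prellberg~\cite{Pr}. All the properties we need are verified
below.

To evaluate $f_n$, let $Q(z)=1+a_1z+a_2z^2+a_3z^3$ be the cubic Taylor polynomial of $2^{-h(z)}$,
so that
\[
a_1=-\frac\lambda2,\qquad a_2=\frac\lambda3+\frac{\lambda^2}8,\qquad
a_3=-\frac{13\lambda}{36}-\frac{\lambda^2}6-\frac{\lambda^3}{48},
\]
and put $q_n=G_n+a_1G_{n-1}+a_2G_{n-2}+a_3G_{n-3}$.

\begin{lemma}\label{evaluate}
We have $f_n\sim G_n$, and $0.97\,G_n\le q_n\le f_n\le(1+6\cdot10^{-6})\,q_n$ for $n\ge12$.
\end{lemma}

\begin{proof}
The polynomial $R=-(Q'+\lambda h'Q)$ equals $z^3(c_0-c_1z+c_2z^2)$, with $c_0=0.511\dots$,
$c_1=0.374\dots$ and $c_2=0.253\dots$. Thus $0\le R(z)\le0.52z^3+0.26z^5$ for $z\ge0$. Since
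$(2^hQ)'=-2^hR$ and $h$ is increasing,
\[
0\le2^{-h(z)}-Q(z)=\int_0^z2^{h(t)-h(z)}R(t)\dd t\le0.13z^4+0.05z^6.
\]
Taking $z=1/x$ and integrating gives $0\le f_n-q_n\le0.13\,G_{n-4}+0.05\,G_{n-6}$. The ratios
$G_{n-j}/G_n$ with $j\ge1$ decrease to $0$ as $n$ grows, so $f_n\sim G_n$. For $n\ge12$ and
$j=1,3,4,6$ they are less than $0.07$, $10^{-3}$, $4\cdot10^{-5}$ and $10^{-6}$, respectively. The
stated inequalities follow.
\end{proof}

\begin{lemma}\label{defect}
Define $\eps_n$ by $\sum_{1\le\ell\le n/2}\binom{n-\ell}\ell f_{n-\ell}=(1+\eps_n)f_n$. Then
$\sum_{n\ge23}|\eps_n|<2.5\cdot10^{-6}$.
\end{lemma}

\begin{proof}
The polynomials $U_n(x)=\sum_{0\le\ell\le n/2}\binom{n-\ell}\ell x^{n-\ell}$ satisfy $U_0=1$,
$U_1=x$ and $U_n=x(U_{n-1}+U_{n-2})$. Substitute $x=r^2/(1+r)$ with $r>0$. The characteristic
roots are then $r$ and $s=-r/(1+r)$. Hence $U_n(x)=(r^{n+1}-s^{n+1})/(r-s)$, while
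$\mathrm{d}x/x=(r-s)\dd r/r^2$. Therefore
\begin{equation}\label{integral}
(2+\eps_n)f_n=\int_0^\infty U_n(x)\phi(x)\frac{\mathrm{d}x}x
=\int_0^\infty r^{n-1}\left(1-(-1-r)^{-n-1}\right)\phi\left(\frac{r^2}{1+r}\right)\dd r.
\end{equation}
With $z=1/r$ we have $1/x=z+z^2$ and $\phi(x)=2\phi(r)\,2^{-D(z)}$, where
\begin{align*}
D(z)&=h(z+z^2)-h(z)-\ln(1+z)+\frac z{1+z}\\
&=\frac{13}{12}z^5+\frac{13}{36}z^6+\int_0^z\frac{4t^4+3t^5}{(1+t)^2}\dd t.
\end{align*}
In particular, $0\le D(z)\le2z^5+z^6/2$. For $n\ge23$ we also have $(1+r)^{-n-1}\le z^6$. So the
last integrand in~\eqref{integral} is $2r^{n-1}\phi(r)(1+\theta)$, with
$|\theta|\le\lambda D(z)+z^6\le\frac32(z^5+z^6)$. Using Lemma~\ref{evaluate} and
$G_{n-6}\le0.05\,G_{n-5}$, we get
\[
|\eps_n|\le\frac{3(f_{n-5}+f_{n-6})}{f_n}\le\frac{4G_{n-5}}{G_n}\le\frac{4\lambda^5}{(n-6)^5}.
\]
The sum of these bounds over $n\ge23$ is at most $\lambda^5/16^4<2.5\cdot10^{-6}$.
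\end{proof}

\begin{table}[htb]
\centering
\begin{tabular}{r|r|c}
$n$ & $B_n$ & $B_n/q_n$\\ \hline
12 & 386354366 & 0.6478179\\
13 & 6314171932 & 0.6478144\\
14 & 112286067892 & 0.6478122\\
15 & 2158562109096 & 0.6478109\\
16 & 44605949528355 & 0.6478100\\
17 & 986049177712850 & 0.6478093\\
18 & 23218586050641090 & 0.6478089\\
19 & 580198948211652348 & 0.6478086\\
20 & 15334750335623526670 & 0.6478084\\
21 & 427408226085246086676 & 0.6478082\\
22 & 12528910074528593086980 & 0.6478081
\end{tabular}
\medskip
\caption{The values of $B_n$ from~\cite{OEIS}, and $B_n/q_n$ rounded to seven decimals.}
\label{values}
\end{table}

\begin{proof}[Proof of Theorem~\ref{main}, bounds~\eqref{digits}]
Let $y_n=B_n/f_n$, so that $y_n\to\eta$. Table~\ref{values} and Lemma~\ref{evaluate} give
\[
0.647804<y_n<0.647818\qquad(12\le n\le22).
\]
For $n\ge23$, recurrence~\eqref{rec} expresses $y_n$ as a combination of $y_{12},\dots,y_{n-1}$
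with nonnegative weights $\binom{n-\ell}\ell f_{n-\ell}/f_n$, whose sum is $1+\eps_n$. By
induction,
\[
0.647804\prod_{m=23}^n(1-|\eps_m|)\le y_n\le0.647818\prod_{m=23}^n(1+|\eps_m|).
\]
Letting $n\to\infty$ and applying Lemma~\ref{defect}, we find $0.647802<\eta<0.6478197$.
\end{proof}

\section{Trees of higher arity}\label{k_ary}

The argument of Section~\ref{binary} also recovers the $k$-ary result of~\cite{BGGW}. Fix $k\ge2$,
and let $H_n$ be the number of weakly increasing $k$-ary trees with $n$ labeled nodes. Such a tree
has size $N_n=1+(k-1)n$.

\begin{theorem}
There is a constant $\eta_k>0$ such that
\[
H_n\simn\eta_k\;n^{\frac{2-k\ln2}{2(k-1)}}\left(\frac{k-1}{\ln2}\right)^n(n-1)!.
\]
\end{theorem}

\begin{proof}
We have $H_0=1$ and $H_n=\sum_{1\le\ell\le N_n/k}\binom{N_{n-\ell}}\ell H_{n-\ell}$ for $n\ge1$.
The ratios $p_n=N_{n-1}H_{n-1}/H_n$ lie in $(0,1]$. They satisfy~\eqref{prec} with the range
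$1\le\ell\le N_n/k$ and with
\[
\gamma_{n,\ell}=\prod_{j=1}^{\ell-1}\left(1-\frac{kj}{N_{n-\ell+j}}\right)\in[0,1].
\]
In this range $N_{n-\ell}\ge N_n/k$. Hence the argument for~\eqref{gamma_exp} gives
$\gamma_{n,\ell}=1-c\,\ell(\ell-1)/n+O(\ell^4/n^2)$, where $c=k/(2k-2)\le1$ and the implied
constant depends on $k$.

Take $u_n=\lambda+c\lambda^2/(n+1)$. Then $u_n\le u_1<0.94$ and
$(1-cu_n^2/n)e^{u_n}=2+O(n^{-2})$, so Lemma~\ref{approx} holds with the new range. Every index
$n-j$ that occurs is at least $n/k$, whence $u_{n-j}-u_n=O(j/n^2)$. The proof of
Lemma~\ref{contraction} now applies with $u_1$ in place of $u_2$. It follows that
$p_1\cdots p_n\sim K\lambda^nn^{c\lambda}$ for some $K>0$. Finally,
\[
H_n=\frac{N_0N_1\cdots N_{n-1}}{p_1p_2\cdots p_n}
\qquad\text{and}\qquad
N_0N_1\cdots N_{n-1}\simn\frac{(k-1)^n\,n^{1/(k-1)}\,(n-1)!}{\Gamma(1/(k-1))}.\qedhere
\]
\end{proof}

\section{Conclusion}

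The largest label of a random weakly increasing binary tree of size $n$ is unique with probability
$\ln2+(\ln2)^2/n$, up to a summable error. The asymptotic formula for $B_n$ is a direct
consequence: the first term produces the exponential factor, and the second produces the
irrational power $n^{-\ln2}$.

The proof used two features of the recurrence. Its first term alone bounds the ratios by $1$, and
the later terms have factorially small weights. It seems worthwhile to try the same approach on
the families of trees studied in~\cite{BGNS,BGMN}.

\end{document}
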